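\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Universal Hopf algebras of (co)module algebra structures]{A short construction of universal Hopf algebras of (co)module algebra structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Agore, Gordienko and Vercruysse proved that every support equivalence class of (co)module algebra structures on an algebra has a universal member. We give a short self-contained proof, which needs neither free nor cofree Hopf algebras, nor cofree coalgebras. The universal coacting Hopf algebra is obtained by repeatedly adjoining a convolution inverse. The universal acting Hopf algebra is obtained by gluing the acting Hopf algebras of countable dimension. One elementary lemma supplies all the comultiplications.
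\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Group gradings, automorphisms and derivations of an algebra $A$ can all be described by (co)actions of Hopf algebras. Often the Hopf algebra matters less than the linear operators it produces on $A$, and A.\,L.~Agore, A.\,S.~Gordienko and J.~Vercruysse~\cite{AGV1} call two (co)actions \textit{support equivalent} if they produce the same operators. Their main theorem~\cite[Sections~3.2 and~4.2]{AGV1} states that each equivalence class of coactions has an initial member and each equivalence class of actions has a terminal member. This extends the universal group of a grading~\cite{PZ} to Hopf algebras.

The proof in~\cite{AGV1} starts from two substantial existence theorems. For coactions it uses Takeuchi's free Hopf algebra on a coalgebra~\cite{Takeuchi}, and divides it by a Hopf ideal written in terms of the structure constants of $A$. For actions it takes a subalgebra of the cofree Hopf algebra on an algebra. The latter was obtained by Agore~\cite{Agore} from local presentability and the special adjoint functor theorem, and by A.~Chirvasitu~\cite{Chirvasitu} from infinite products of bialgebras. Both approaches also need cofree bialgebras. The later, more general treatments~\cite{AGV2, AGV3} first construct a universal bialgebra and then pass to its Hopf envelope or its cofree Hopf algebra. The argument of~\cite{AGV3} is self-dual, but it presupposes (co)free (co)monoids and follows~\cite{Takeuchi, Chirvasitu} in this last step.

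Here we prove the theorem directly (Theorems~\ref{TheoremComod} and~\ref{TheoremMod}), for arbitrary algebras over arbitrary fields. We also retain the stronger property noted in~\cite{AGV1}: the resulting Hopf algebra is universal among all coarser (co)actions.

For coactions, we embed the problem of finding an antipode into a sequence of easier ones. Given a bialgebra $B$, let $B\to B'$ be the universal algebra homomorphism that is invertible under convolution. Then $B'$ is again a bialgebra, because a product of invertible elements is invertible. The direct limit of $B\to B'\to B''\to\cdots$ has an antipode, because inverses are unique. This replaces the alternating copies of $B$ and $B^{\mathrm{op,cop}}$, the shift operator and the coideal computations of the usual construction. For actions, we take the colimit, as algebras, of all the relevant Hopf algebras of countable dimension. This colimit is already the universal object, so there is no need for an ambient cofree one.

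Several ingredients are borrowed. Deriving a comultiplication from a universal property, as in Lemma~\ref{LemmaBialgebra}, is the method of Yu.\,I.~Manin~\cite{Manin} and D.~Tambara~\cite{Tambara}, and our first bialgebra $B_0$ is the universal coacting bialgebra of~\cite{AGV2}. The passage from $B$ to $B'$ is modelled on Cohn's universal localization~\cite{Cohn}. A different iteration, by quotients, gives the Hopf envelope of certain classes of bialgebras in~\cite{AMS}; we have not found the present one in the literature. That colimits of Hopf algebras can be computed on the underlying algebras is known~\cite{Agore, Porst}. Assembling a universal object from small ones is the idea behind the adjoint functor theorems, applied to coalgebras in~\cite{Barr}, and our uniqueness argument for actions is the one in~\cite[Chapter~X, Section~1]{MacLane}. None of the results of these works is assumed below.

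Section~\ref{SectionPrelim} contains the definitions and the common lemma. Sections~\ref{SectionComod} and~\ref{SectionMod} treat coactions and actions, respectively. In Section~\ref{SectionAppl} we recover universal groups of gradings as well as free and cofree Hopf algebras.

\section{Preliminaries}\label{SectionPrelim}

We fix a field $F$ and an $F$-algebra $A$, which need not be associative, unital or finite dimensional. The letters $B,Q,U,V$ denote associative unital algebras, and homomorphisms between these preserve $1$. Summation signs are omitted in Sweedler's notation.

For a coalgebra $D$, a linear map $D\to Q$ is called \textit{invertible} if it has a two-sided inverse in the convolution algebra $\Hom(D,Q)$. Composition with a homomorphism of algebras $Q\to Q'$, or of coalgebras $D'\to D$, is a homomorphism of convolution algebras, and so preserves invertibility. A Hopf algebra is a bialgebra whose identity map is invertible. We use two textbook facts about the inverse $S$: it is an algebra anti-homomorphism, and it commutes with bialgebra homomorphisms between Hopf algebras~\cite[Chapter~IV]{Sweedler}.

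A \textit{coaction} (comodule algebra structure) of a Hopf algebra $H$ on $A$ is a right comodule structure $\rho\colon A\to A\otimes H$ with $\rho(ab)=\rho(a)\rho(b)$. Its \textit{operators} are the maps $(\id\otimes\lambda)\rho\in\End_F(A)$, $\lambda\in H^*$. An \textit{action} (module algebra structure) is an algebra homomorphism $\zeta\colon H\to\End_F(A)$ such that, writing $ha=\zeta(h)a$, we have
\begin{equation}\label{EqMeasuring}
h(ab)=(h_{(1)}a)(h_{(2)}b)\quad\text{for all }h\in H,\ a,b\in A.
\end{equation}
Its \textit{operators} are the elements of $\zeta(H)$.

One (co)action is \textit{coarser} than another if all its operators are operators of the other. They are \textit{(support) equivalent} if they have the same operators. Equivalence via an isomorphism of algebras, as in~\cite{AGV1}, reduces to this case by transport of structure. A \textit{morphism} $(H,\rho)\to(K,\rho')$ is a Hopf algebra homomorphism $g\colon H\to K$ with $\rho'=(\id\otimes g)\rho$. For actions the condition is $\zeta'g=\zeta$.

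Given linear maps $x\colon D\to Q$ and $y\colon D\to Q'$, put
$$x\boxtimes y:=(x\otimes y)\Delta\colon D\to Q\otimes Q'.$$

\begin{lemma}\label{LemmaBialgebra}
Let $D$ be a coalgebra, and let certain linear maps from $D$ to algebras be called admissible. Suppose that
\begin{enumerate}
\item[(a)] there is a linear map $\iota\colon D\to B$ such that, for every $Q$, the rule $\varphi\mapsto\varphi\iota$ is a bijection from the algebra homomorphisms $B\to Q$ onto the admissible maps $D\to Q$;
\item[(b)] $\varepsilon\colon D\to F$ is admissible, and $x\boxtimes y$ is admissible whenever $x$ and $y$ are.
\end{enumerate}
Then $B$ is a bialgebra and $\iota$ is an admissible coalgebra homomorphism. Every admissible coalgebra homomorphism from $D$ to a bialgebra $K$ equals $\varphi\iota$ for a unique bialgebra homomorphism $\varphi\colon B\to K$.
\end{lemma}

\begin{proof}
Taking $\varphi=\id_B$ shows that $\iota$ is admissible. Hence there are algebra homomorphisms $\Delta\colon B\to B\otimes B$ and $\varepsilon\colon B\to F$ with $\Delta\iota=\iota\boxtimes\iota$ and $\varepsilon\iota=\varepsilon$. Let $\varphi\colon B\to K$ be an algebra homomorphism such that $\varphi\iota$ is a coalgebra homomorphism. Coassociativity, the counit laws, and the equalities $\Delta\varphi=(\varphi\otimes\varphi)\Delta$ and $\varepsilon\varphi=\varepsilon$ all compare two algebra homomorphisms defined on $B$. They hold after composition with $\iota$, and therefore they hold by~(a).
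\end{proof}

\section{Comodule algebras}\label{SectionComod}

\subsection{Coarser comodule structures}

Fix a coaction $\rho\colon A\to A\otimes H$, $\rho(a)=a_{(0)}\otimes a_{(1)}$. Let $C$ be the image of the linear map
$$c\colon A^*\otimes A\to H,\qquad c(f\otimes a)=f(a_{(0)})a_{(1)}.$$
Writing $\rho(a)$ with linearly independent first factors, we see that $\rho(A)\subseteq A\otimes C$. Since $\Delta c(f\otimes a)=c(f\otimes a_{(0)})\otimes a_{(1)}$, the space $C$ is a subcoalgebra. It is called the \textit{support coalgebra} in~\cite{AGV1}, and it is the coefficient space of~\cite{Green}.

For a linear map $x\colon C\to Q$ put $\rho_x:=(\id\otimes x)\rho$. The map $\rho_x$ determines $x$, because $xc(f\otimes a)=(f\otimes\id)\rho_x(a)$. The comodule axioms for $\rho$ give
\begin{equation}\label{EqComposition}
\rho_\varepsilon=\id_A,\qquad \rho_{x\boxtimes y}=(\rho_x\otimes\id)\rho_y .
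\end{equation}
Call $x$ \textit{multiplicative} if $\rho_x(ab)=\rho_x(a)\rho_x(b)$ for all $a,b\in A$. The following description of coarser coactions is essentially that of~\cite{AGV1}; we include a proof.

\begin{lemma}\label{LemmaCoarser}
The coactions of a Hopf algebra $K$ that are coarser than $\rho$ are exactly the maps $\rho_x$, where $x\colon C\to K$ is a multiplicative coalgebra homomorphism.
\end{lemma}

\begin{proof}
Let $\rho'$ be a coarser coaction, with corresponding map $c'\colon A^*\otimes A\to K$. For each $\lambda'\in K^*$ there is $\lambda\in H^*$ with $(\id\otimes\lambda')\rho'=(\id\otimes\lambda)\rho$, that is, $\lambda'c'=\lambda c$. Hence $c'$ vanishes on $\ker c$. Thus $c'=xc$, and so $\rho'=\rho_x$, for some linear map $x\colon C\to K$. Conversely, $(\id\otimes\lambda')\rho_x$ is always an operator of $\rho$, since $\lambda'x$ extends from $C$ to $H$.

Finally, by~\eqref{EqComposition} the comodule axioms for $\rho_x$ read $\rho_{\Delta x}=\rho_{x\boxtimes x}$ and $\rho_{\varepsilon x}=\rho_\varepsilon$. They hold if and only if $x$ is a coalgebra homomorphism.
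\end{proof}

\subsection{The universal Hopf algebra of a coaction}\label{SubsectionTower}

We construct bialgebras $B_0,B_1,\ldots$ by applying Lemma~\ref{LemmaBialgebra} repeatedly.

First take $D=C$, and let the admissible maps be the multiplicative ones. Condition~(b) follows from~\eqref{EqComposition}. For~(a), let $i\colon C\to T(C)$ be the inclusion into the tensor algebra, and divide $T(C)$ by the ideal generated by the elements
$$(f\otimes\id)\bigl(\rho_i(ab)-\rho_i(a)\rho_i(b)\bigr),\qquad f\in A^*,\ a,b\in A.$$
We obtain a bialgebra $B_0$ and a multiplicative coalgebra homomorphism $\iota\colon C\to B_0$.

Next take $D=B_n$, and let the admissible maps be the invertible algebra homomorphisms. Condition~(b) holds because $\varepsilon$ is the unit of $\Hom(B_n,F)$, while the algebra homomorphism $x\boxtimes y$ is the convolution product of the invertible maps $b\mapsto x(b)\otimes 1$ and $b\mapsto 1\otimes y(b)$. For~(a), let $B_{n+1}$ be obtained from the algebra $B_n$ by adjoining generators $\overline b$, depending linearly on $b\in B_n$, with the relations
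$$b_{(1)}\,\overline{b_{(2)}}=\varepsilon(b)1=\overline{b_{(1)}}\,b_{(2)}.$$
A homomorphism $B_{n+1}\to Q$ amounts to a homomorphism $B_n\to Q$ together with a convolution inverse of it. As the inverse is unique when it exists, (a) holds. We obtain a bialgebra $B_{n+1}$ and an invertible bialgebra homomorphism $\iota_n\colon B_n\to B_{n+1}$.

Let $U$ be the direct limit of
$$B_0\xrightarrow{\ \iota_0\ }B_1\xrightarrow{\ \iota_1\ }B_2\xrightarrow{\ \iota_2\ }\cdots .$$
Tensor products commute with direct limits, so $U$ is a bialgebra and the canonical maps $j_n\colon B_n\to U$ are bialgebra homomorphisms. Put $j:=j_0\iota\colon C\to U$.

\begin{theorem}\label{TheoremComod}
The bialgebra $U$ is a Hopf algebra, and $\rho_j$ is a coaction equivalent to $\rho$. For every coaction $(K,\rho')$ coarser than $\rho$ there is a unique morphism $(U,\rho_j)\to(K,\rho')$. In particular, $(U,\rho_j)$ is an initial object among the coactions equivalent to $\rho$, and as such is unique up to a unique isomorphism.
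\end{theorem}

\begin{proof}
Each $j_n=j_{n+1}\iota_n$ is invertible, since $\iota_n$ is. The convolution algebra $\Hom(U,U)$ is the inverse limit of the convolution algebras $\Hom(B_n,U)$, and $\id_U$ has components $j_n$. An element of an inverse limit of algebras is invertible as soon as its components are. Hence $U$ is a Hopf algebra. As $j$ is a multiplicative coalgebra homomorphism, $\rho_j$ is a coaction coarser than $\rho$ by Lemma~\ref{LemmaCoarser}.

By the same lemma $\rho'=\rho_x$ for a multiplicative coalgebra homomorphism $x\colon C\to K$. The morphisms $(U,\rho_j)\to(K,\rho')$ are the bialgebra homomorphisms $g\colon U\to K$ with $\rho_{gj}=\rho_x$, that is, with $gj=x$. By Lemma~\ref{LemmaBialgebra}, $x$ extends uniquely along $\iota$ to a bialgebra homomorphism $g_0\colon B_0\to K$. Any bialgebra homomorphism $g_n\colon B_n\to K$ is invertible, with inverse $Sg_n$, and so extends uniquely along $\iota_n$ to a bialgebra homomorphism $g_{n+1}\colon B_{n+1}\to K$. Passing to the limit, we find that $g$ exists and is unique.

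Taking $\rho'=\rho$ gives $(\id\otimes\lambda)\rho=(\id\otimes\lambda g)\rho_j$ for all $\lambda\in H^*$. Thus $\rho$ is also coarser than $\rho_j$.
\end{proof}

\section{Module algebras}\label{SectionMod}

\subsection{Small module structures}

Fix an action $\zeta\colon H\to\End_F(A)$ and put $V:=\zeta(H)$. In this section all actions are coarser than $\zeta$, so they take values in $V$. We denote an action $(K,\zeta_K)$ simply by $K$, and call it \textit{small} if $\dim K$ is at most countable. Every small action can be transported to a subspace of one fixed space of countable dimension. Hence we can choose a \textit{set} $\mathcal S$ of representatives of their isomorphism classes.

\begin{lemma}\label{LemmaSmall}
Every Hopf algebra $K$ is the directed union of its Hopf subalgebras of at most countable dimension.
\end{lemma}

\begin{proof}
Let $X_0\subseteq K$ be a subspace of at most countable dimension containing $1$. Choose inductively subspaces $X_{n+1}$ of at most countable dimension with
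$$X_n+X_nX_n+S(X_n)\subseteq X_{n+1},\qquad \Delta(X_n)\subseteq X_{n+1}\otimes X_{n+1}.$$
Then $\bigcup_n X_n$ is a Hopf subalgebra of at most countable dimension containing $X_0$.
\end{proof}

\subsection{The universal Hopf algebra of an action}\label{SubsectionColimit}

Let $D$ be the direct sum of the coalgebras $K\in\mathcal S$. Call a linear map $x=(x_K)\colon D\to Q$ admissible if each $x_K\colon K\to Q$ is an algebra homomorphism and $x_{K'}g=x_K$ for every morphism $g\colon K\to K'$ between members of $\mathcal S$. Condition~(b) of Lemma~\ref{LemmaBialgebra} holds because these $g$ are coalgebra homomorphisms. Condition~(a) holds for the quotient $U$ of the free product of the algebras $K\in\mathcal S$ by all the relations $g(h)=h$. Thus $U$ is a bialgebra. It is generated as an algebra by the images of bialgebra homomorphisms $\sigma_K\colon K\to U$, $K\in\mathcal S$, which satisfy
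\begin{equation}\label{EqNatural}
\sigma_{K'}\,g=\sigma_K\quad\text{for every morphism }g\colon K\to K'.
\end{equation}
The families $(\zeta_K\colon K\to V)$ and $(\sigma_KS\colon K\to U^{\mathrm{op}})$ are admissible. They induce an algebra homomorphism $\psi\colon U\to V$ and an algebra anti-homomorphism $S\colon U\to U$ with $\psi\sigma_K=\zeta_K$ and $S\sigma_K=\sigma_KS$.

\begin{theorem}\label{TheoremMod}
The bialgebra $U$ is a Hopf algebra, and $\psi$ is an action equivalent to $\zeta$. For every action $(K,\zeta_K)$ coarser than $\zeta$ there is a unique morphism $(K,\zeta_K)\to(U,\psi)$. In particular, $(U,\psi)$ is a terminal object among the actions equivalent to $\zeta$, and as such is unique up to a unique isomorphism.
\end{theorem}

\begin{proof}
The antipode identities and~\eqref{EqMeasuring} hold for the elements of each $\sigma_K(K)$, $K\in\mathcal S$. If they hold for $u$ and $v$, then they hold for $uv$:
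\begin{gather*}
u_{(1)}v_{(1)}S(v_{(2)})S(u_{(2)})=\varepsilon(uv)1=S(v_{(1)})S(u_{(1)})u_{(2)}v_{(2)},\\
(uv)(ab)=u\bigl((v_{(1)}a)(v_{(2)}b)\bigr)=(u_{(1)}v_{(1)}a)(u_{(2)}v_{(2)}b).
\end{gather*}
So they hold on $U$. Hence $(U,\psi)$ is an action of a Hopf algebra, it is coarser than $\zeta$, and the $\sigma_K$ are morphisms.

We extend the family $\sigma_K$ to all actions. For small $K$, define $\sigma_K$ through an isomorphism with its representative in $\mathcal S$. Then~\eqref{EqNatural} holds for all morphisms of small actions. For arbitrary $K$, the morphisms $\sigma_L$, where $L$ runs over the small Hopf subalgebras of $K$, are therefore compatible with inclusions. By Lemma~\ref{LemmaSmall} they glue to a morphism $\sigma_K\colon K\to U$. A morphism $g\colon K\to K'$ maps each such $L$ onto a small Hopf subalgebra of $K'$, so~\eqref{EqNatural} now holds without any restriction on $K$ and $K'$.

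Apply~\eqref{EqNatural} to $g=\sigma_K$ with $K\in\mathcal S$. We get $\sigma_U\sigma_K=\sigma_K$, so $\sigma_U$ fixes the generators of $U$, and $\sigma_U=\id_U$. Consequently, for an arbitrary action $K$, every morphism $g\colon K\to U$ satisfies $g=\sigma_Ug=\sigma_K$.

Finally, $V=\zeta(H)=\psi\sigma_H(H)\subseteq\psi(U)\subseteq V$. Thus $\psi$ is equivalent to $\zeta$.
\end{proof}

\section{Applications}\label{SectionAppl}

\subsection{Group gradings}

Let $\rho$ come from a group grading $A=\bigoplus_{g\in G}A^{(g)}$. Then $B_0$ is the algebra of the monoid $M$ with generators $[g]$ for $A^{(g)}\ne0$ and relations $[g][h]=[gh]$ for $A^{(g)}A^{(h)}\ne0$. A homomorphism $FM\to Q$ is invertible exactly when it sends $M$ to units of $Q$. So $B_1$ is the algebra of the group with the same presentation, which is the universal group of the grading. An algebra homomorphism $x$ defined on a Hopf algebra always has the inverse $xS$, so $\iota_1,\iota_2,\ldots$ are isomorphisms and $U\cong B_1$. This recovers the description given in~\cite[Section~3.2]{AGV1}.

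\subsection{Free and cofree Hopf algebras}

The two theorems on which the original proof relies follow from ours by omitting $A$ from the arguments. In Section~\ref{SubsectionTower}, take any coalgebra $C$ and declare all linear maps on $C$ admissible. Then $B_0=T(C)$, and $U$ is the free Hopf algebra on $C$. In Section~\ref{SectionMod}, take any algebra $V$ and replace actions by pairs consisting of a Hopf algebra $K$ and an algebra homomorphism $K\to V$. Then $U$ is the cofree Hopf algebra on $V$.

\end{document}
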